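\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[Learned nonlocality beats local total variation]
{Learned nonlocality beats local total variation: sharp rates and the
optimal horizon in bi-level image denoising}
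\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what a bi-level scheme gains by learning the amount of
nonlocality in a denoising model. The data are $N\times N$ images with edges,
in random position, corrupted by Gaussian noise of fixed variance. On discs,
the classical anisotropic and isotropic total variation models have mean
squared error at least $cN^{-1}$, whatever the weight. We prove that the
nonlocal total variation of Aubert and Kornprobst reaches $N^{-8/7}$, up to
logarithms, on all shapes with $C^2$ boundary, and that it also improves on
$N^{-1}$ by a power of $N$ for piecewise smooth images. The exponent $8/7$ is
optimal in a strong sense: on sampled discs, no convex regularizer whose
denoiser obeys the comparison principle does better, regardless of its kernel,
growth, range, or dependence on space. Finally, every horizon learned from
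such discs equals $N^{1/7+o(1)}$ pixels. Hence, the scheme selects a nonlocal
model, at a scale between that of the pixels and that of the image.
\end{abstract}

\maketitle

\section{Introduction}

Variational denoising recovers an image from a noisy observation $u^\eta$ by
minimizing a reconstruction functional
\[
 \mathcal J(u)=\tfrac12\|u-u^\eta\|^2+\Rcal(u).
\]
The first term ties the result to the data, and the regularizer $\Rcal$ encodes
what is known about clean images. The reference choice is the total variation
($TV$) of Rudin, Osher, \& Fatemi \cite{ROF}. Many nonlocal alternatives have
been put forward \cite{GO,AK,AB,BN}. Among the simplest is the one of Aubert \&
Kornprobst \cite{AK}, which for a flat kernel is a multiple of
\begin{equation}\label{eq:AK}
 \iint_{|x-y|\le\delta}\frac{|u(x)-u(y)|}{|x-y|}\dd x\dd y .
\end{equation}
The horizon $\delta$ measures how nonlocal the model is.

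Parameters of this kind can be learned from pairs of clean and noisy images by
bi-level optimization, see \cite{DSV} and, for nonlocal models,
\cite{DDM,HK}. Davoli, Ferreira, Kreisbeck, \& Sch\"onberger \cite{DFKS}
extended such schemes to the closure of the parameter domain via
Mosco-convergence. For \eqref{eq:AK}, the extended problem contains the
$TV$-model at $\delta=0$, and they give examples in which the optimal $\delta$
lies at either end point or in the interior. Their interior example rests on
the regime of large $\delta$, where the horizon merely acts as a weight. This
leaves open the questions behind the scheme. For images with edges and random
noise, does the training select a nonlocal model? How much is gained? Could
another family of regularizers gain more?

The statistical literature provides the benchmark. On an $N\times N$ grid with
fixed noise level, $TV$-denoising has mean squared error of order $N^{-1}$, up
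to logarithms, for images of bounded variation \cite{HR,SWT}. The error drops
to about $N^{-3/2}$ when the image is constant on a few axis-parallel
rectangles, see Chatterjee \& Goswami \cite{CG} and Zhang \cite{Zh}. For a
diagonal edge, however, \cite{CG} proves the lower bound $N^{-1}$ for the
constrained anisotropic model in the small-noise limit, and expects the same
for discs. Nonlocal means do not pass the rate $N^{-1}$ on edges either
\cite{MNB1}, see also \cite{ASW}. Faster rates, up to the minimax rate
$N^{-4/3}$ for $C^2$-edges \cite{KT}, are known for methods designed around
oriented shapes, such as wedgelets \cite{Don} and anisotropic nonlocal means
\cite{MNB2}. We are not aware of an earlier result showing that a nonlocal
regularizer like \eqref{eq:AK} has a better rate than its local counterpart.

\medskip
In this paper, we answer the three questions above on the pixel grid, with
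matching exponents. Let $\Rcal_{\alpha,r}$ be the discrete version of
\eqref{eq:AK} with weight $\alpha$ and a horizon of $r$ pixels. The clean image
$u^c$ is a disc with random center and radius, and the noise is Gaussian. We
study the scheme
\begin{align*}
 (\text{Upper-level})\qquad&\text{Minimize }\
 \Ical(\Rcal_{\alpha,r})=N^{-2}\,\E\|w-u^c\|^2\ \text{ over }(\alpha,r),\\
 (\text{Lower-level})\qquad&
 w=\argmin_u\ \tfrac12\|u-u^\eta\|^2+\Rcal_{\alpha,r}(u).
\end{align*}
Our main result, Theorem~\ref{thm:main}, says that
\[
 \min_{\alpha,r}\Ical(\Rcal_{\alpha,r})=N^{-8/7+o(1)},\qquad
 \bar r=N^{1/7+o(1)}\ \text{ for every optimal horizon }\bar r.
\]
The local models stay at $N^{-1}$, and no convex regularizer with a comparison
principle can improve the exponent $8/7$. The proof has four parts.

The first is an upper bound, which holds for all shapes with $C^2$ boundary
and, with the exponent $16/15$, for piecewise smooth images
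(Theorem~\ref{thm:gain}). The mechanism is arithmetic. For a typical edge
direction, a stencil of radius $r$ contains a basis of $\Z^2$ whose two vectors
are both almost tangent to the edge. In the grid generated by this basis, the
edge has length about $N/r$ instead of $N$, and this grid suffices to remove
the noise. The price is a loss of contrast that contributes about $r^6$ to the
total squared error. The two terms balance at $r=N^{1/7}$. Wide stencils and
lattice bases are familiar from monotone schemes \cite{MW,FM,BCM} and graph
cuts \cite{BK}, where they serve to obtain consistency. We combine them with a
dual certificate, in the spirit of \cite{DHL,CDPP}, and with the noise estimate
of H\"utter \& Rigollet \cite{HR}.

The second part shows that the long range is necessary. Every convex submodular
regularizer of range $r$ that ignores constants has error at least $c/(Nr)$
(Theorem~\ref{thm:range}). The isotropic discretization of $TV$ is not
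submodular, and we treat it separately.

The third part is a barrier for all convex regularizers whose denoiser
preserves order (Theorem~\ref{thm:barrier}). It needs no formula for the
regularizer and no symmetry. It therefore covers arbitrary learned kernels, the
space-dependent parameters left aside in \cite{DFKS} whenever they enter
through convex pair interactions, and all Mosco-limits of such models. In this
respect, it resembles Godunov's order barrier for monotone schemes \cite{God}.
The idea is to write a random, finely corrugated edge as a level set of an
average of discs. Submodularity, used through Lov\'asz's convexity theorem
\cite{Lov}, makes the corrugation cheap, whereas any accurate denoiser must
find it expensive. For submodular discrete perimeters in general, we refer to
\cite{CGL}.

The fourth part excludes horizons that are too large
(Proposition~\ref{prop:large}).

Section~\ref{sec:setting} introduces the setting and states the main theorem.
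Sections~\ref{sec:gain}--\ref{sec:horizon} contain the four parts in the order
just described.

\section{Setting up the learning scheme}\label{sec:setting}

Let $\T_N=(\R/N\Z)^2$, and let $\Omega_N=(\Z/N\Z)^2\subset\T_N$ be the set of
pixels. Points of $\T_N$ are represented in $[-N/2,N/2)^2$, and $B_s(z)$ is the
open disc with center $z$ and radius $s$. Images are elements of
$\R^{\Omega_N}$, with Euclidean norm $\|\cdot\|$ and $\ell^1$-norm
$\|\cdot\|_1$. We set $\nabla_ku(x)=u(x+k)-u(x)$. The noise level $\sigma>0$ is
fixed and $N$ is large. The constants $c,C>0$ may change from line to line, and
depend only on $\sigma$ unless stated otherwise.

We consider regularizers $\Rcal:\R^{\Omega_N}\to(-\infty,\infty]$ such that
\begin{itemize}
\item[(H1)] $\Rcal$ is convex, lower semicontinuous, and not identically
$\infty$.
\end{itemize}
The associated denoiser
\[
 T(v)=\argmin_u\ \tfrac12\|u-v\|^2+\Rcal(u)
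\]
is then $1$-Lipschitz. Given a clean image $u^c$, we write
\[
 u^\eta=u^c+\sigma g,\qquad w=T(u^\eta),\qquad e=w-u^c,
\]
where $g$ has independent standard Gaussian entries and is independent of
$u^c$.

Clean images are generated from a \emph{profile} $f\in BV(\R^2)$ with $|f|\le1$
and compact support in $B_{1/2}(0)$. Let $z\in\T_N$ and $O\in SO(2)$ be
independent and uniformly distributed, and put $F(x)=f(O^{-1}(x-z)/N)$. The
\emph{sampled} image is $u^c=F|_{\Omega_N}$, and the \emph{averaged} image is
$u^c(x)=\int_{[-1/2,1/2]^2}F(x+y)\dd y$. In either case, we set
$\Ical_f(\Rcal)=N^{-2}\E\|e\|^2$. We will repeatedly use the identity
\begin{equation}\label{eq:fubini}
 \E\sum_{x\in\Omega_N}G(x-z)=\int_{\T_N}G\dd x
 \qquad\text{for integrable }G.
\end{equation}

The training distribution consists of \emph{sampled discs},
$u^c=\chi_{B_s(z)}|_{\Omega_N}$, with $s$ uniform in $[N/8,N/4]$ and
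independent of $z$. For this distribution, we write
\[
 \rho=\E\|e\|^2,\qquad \Ical(\Rcal)=N^{-2}\rho .
\]
Thus, $\Ical$ is the upper-level functional for an infinite training set.

For $\alpha\ge0$ and an integer $1\le r<N/2$, let
$K_r=\{k\in\Z^2:0<|k|\le r\}$ and
\[
 \Rcal_{\alpha,r}(u)=\alpha\sum_{k\in K_r}\frac{\|\nabla_ku\|_1}{|k|}.
\]
This is \eqref{eq:AK} with $\delta=r/N$, all prefactors being absorbed in
$\alpha$. The two classical local models are the multiples of
\[
 TV_1(u)=\|\nabla_{\be_1}u\|_1+\|\nabla_{\be_2}u\|_1,\qquad
 TV_2(u)=\sum_x\big(|\nabla_{\be_1}u(x)|^2+|\nabla_{\be_2}u(x)|^2\big)^{1/2}.
\]
Note that $\Rcal_{\alpha,1}=2\alpha TV_1$.

We call $\Rcal$ submodular if
$\Rcal(u\wedge v)+\Rcal(u\vee v)\le\Rcal(u)+\Rcal(v)$ for all $u,v$. The lower
bounds refer to the following two hypotheses:
\begin{itemize}
\item[(H2)] (Comparison principle) $T(v)\le T(v')$ whenever $v\le v'$.
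\item[(H$3_r$)] (Range $r$) $\Rcal$ is real-valued, convex, submodular, and
unchanged when a constant is added to $u$. It is a sum of functions each of
which depends only on a set of pixels of diameter at most $r$.
\end{itemize}

\begin{remark}[Discussion of the hypotheses]\label{rem:hyp}
a) Under (H1), submodularity implies (H2). Indeed, for $v\le v'$, the pair
$(T(v)\wedge T(v'),\,T(v)\vee T(v'))$ has at most the total energy of
$(T(v),T(v'))$, and minimizers are unique.

b) Hence, (H2) holds for every regularizer satisfying (H1) of the form
\[
 \sum_{x,y}\varphi_{x,y}\big(u(x)-u(y)\big)+\sum_x\varphi_x\big(u(x)\big)
\]
with convex $\varphi_{x,y}$ and $\varphi_x$. This includes weighted and
fractional total variations, nonlocal $p$-Dirichlet energies with variable
exponent, order, or horizon, the quadratic forms of the powers $s\in(0,1)$ of
the graph Laplacian, and box constraints. In particular, $\Rcal_{\alpha,r}$
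satisfies (H1), (H2), and (H$3_r$).

c) Mosco-convergence of convex regularizers implies pointwise convergence of
the denoisers. Thus, (H2) is inherited by the extensions of \cite{DFKS} to the
boundary of the parameter domain.
\end{remark}

\begin{theorem}[Optimal rate and structure preservation]\label{thm:main}
For sampled discs and $N$ large, the following statements hold.
\begin{itemize}
\item[$(i)$] The minimum of $\Ical(\Rcal_{\alpha,r})$ over $(\alpha,r)$ is
attained and is at most $CN^{-8/7}\log^3N$.
\item[$(ii)$] Every $\Rcal$ with {\rm(H1)} and {\rm(H2)} satisfies
$\Ical(\Rcal)\ge cN^{-8/7}$.
\item[$(iii)$] Every $\Rcal$ with {\rm(H$3_r$)} satisfies
$\Ical(\Rcal)\ge c/(Nr)$. Moreover, $\Ical(\alpha TV_i)\ge c/N$ for $i=1,2$
and all $\alpha\ge0$.
\item[$(iv)$] Every minimizer $(\bar\alpha,\bar r)$ in $(i)$ satisfies
$\bar\alpha=N^{1/7+o(1)}$ and
\[
 cN^{1/7}\log^{-3}N\le\bar r\le CN^{1/7}\log^3N .
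\]
\end{itemize}
\end{theorem}

The proof is completed in Section~\ref{sec:horizon}.

\section{Gaining from nonlocality}\label{sec:gain}

The upper bound is expressed through a Lipschitz vector field that
approximately calibrates the profile.

\begin{theorem}[Error of the nonlocal model]\label{thm:gain}
Let $f$ be a profile, $L\ge1$ an integer, and $\psi:\R^2\to\R^2$ an
$L$-Lipschitz field with $|\psi|\le1$ and compact support in $B_{1/2}(0)$. Set
\[
 \varepsilon=|Df|(\R^2)-\int\psi\cdot\mathrm dDf .
\]
There is $C_0=C_0(\sigma)$ such that, with $\alpha=C_0r\log N$, both sampled
and averaged images satisfy
\begin{equation}\label{eq:gain}
 \Ical_f(\Rcal_{\alpha,r})\le C\log^3N
 \Big(\frac{|Df|(\R^2)}{Nr}+\frac{\varepsilon r^3}{N}
 +\frac{L^2r^6}{N^2}\Big).
\end{equation}
\end{theorem}

\begin{example}\label{ex:gain}
Let $E\Subset B_{1/2}(0)$ be open with $C^2$ boundary, and let $d$ be the
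signed distance to $\partial E$, positive in $E$. Here, constants also depend
on the profile.

a) For $f=\chi_E$, let $\psi$ be $\nabla d$ times a cut-off that equals $1$ on
$\partial E$. Then $\varepsilon=0$ and $L\le C$, so that
$r=\lceil N^{1/7}\rceil$ gives
\[
 \Ical_f(\Rcal_{\alpha,r})\le CN^{-8/7}\log^3N .
\]
The constant is uniform over discs with radius in $[1/8,1/4]$.

b) Let $f=f_0+f_1\chi_E$ be a profile with $f_0,f_1\in C^2_c(B_{1/2}(0))$. For
small $t>0$, put $\varphi=(1-|d|/t)_+$ and
\[
 \psi=\varphi\,\frac{f_1\nabla d}{\max\{|f_1|,t\}}
 +(1-\varphi)\frac{\nabla f}{\max\{|\nabla f|,t\}},
\]
where $\nabla f$ is the gradient away from $\partial E$. Since $1-\varphi$
vanishes on $\partial E$, this field is Lipschitz with $L\le C/t$. The layer
$\{|d|<t\}$, the set $\{|\nabla f|<t\}$, and the jumps of height less than $t$
each contribute at most $Ct$ to $\varepsilon$. With $r=\lceil N^{1/15}\rceil$
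and $t=r^{-4}$, we obtain
\[
 \Ical_f(\Rcal_{\alpha,r})\le CN^{-16/15}\log^3N .
\]
\end{example}

The arithmetic input concerns the following two functions of a unit vector
$\nu$:
\begin{align*}
 \beta(\nu)&=\min\big\{|k_1\cdot\nu|+|k_2\cdot\nu|:
 \ \{k_1,k_2\}\subset K_r\text{ is a basis of }\Z^2\big\},\\
 \kappa(\nu)&=\#\big\{k\in K_r:\ |k\cdot\nu|\le|k|/r^2\big\}.
\end{align*}
Observe that $\beta$ is $2r$-Lipschitz.

\begin{lemma}\label{lem:farey}
If $\nu$ is uniform on the circle, then $\E\beta(\nu)\le C\log(2r)/r$ and
$\E\kappa(\nu)^2\le C\log(2r)$.
\end{lemma}

\begin{proof}
Order the primitive vectors of $K_r$ by angle, and let $k,k'$ be consecutive
with $|k|\le|k'|$. The triangle with vertices $0,k,k'$ contains no other
lattice point. Hence, $\{k,k'\}$ is a basis, and the angle between $k$ and
$k'$, which is at most $\pi/2$, has sine $1/(|k||k'|)$. Also, $k+k'\notin K_r$,
so $|k'|>r/2$. If $\nu^\perp$ lies between $k$ and $k'$, then
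$\beta(\nu)\le1/|k'|+1/|k|\le2/|k|$. Each vector belongs to two consecutive
pairs, and therefore
\[
 \E\beta(\nu)\le C\sum_{k\in K_r}\frac1{r|k|^2}\le\frac{C\log(2r)}r .
\]

Non-parallel vectors of $K_r$ form an angle of at least $r^{-2}$. Thus, only
boundedly many primitive $k$ are counted in $\kappa(\nu)$. Each of them has at
most $r/|k|$ positive multiples in $K_r$, and is counted with probability at
most $r^{-2}$. This gives
$\E\kappa(\nu)^2\le C\sum_{k\in K_r}|k|^{-2}\le C\log(2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
Since $T$ is $1$-Lipschitz and $T(0)=0$, we always have
\begin{equation}\label{eq:trivial}
 \|e\|\le\sigma\|g\|+2N .
\end{equation}
We may thus assume that $M:=N/(64Lr^2)\ge16r$, because \eqref{eq:gain} is
trivial otherwise. We may also assume that $f$ is smooth. Indeed,
$|Df|(\R^2)$ and $\varepsilon$ converge under mollification, and
$\sqrt{\Ical_f}$ is Lipschitz in $f\in L^2$. Put $\mu=\alpha/r$ and
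$a_k=r/|k|\ge1$, so that
$\Rcal:=\Rcal_{\alpha,r}=\mu\sum_ka_k\|\nabla_k\cdot\|_1$.

\smallskip
\textit{Step 1: A certificate with a margin.} The field
$\Psi(x)=O\psi(O^{-1}(x-z)/N)$ is $L/N$-Lipschitz on $\T_N$. Let
$\nu=\Psi/|\Psi|$, with $\nu=\be_1$ where $\Psi=0$, and let
$\zeta=\min\{1,(4|\Psi|-2)_+\}$. Over distances up to $4M$, the field $\Psi$
varies by at most $1/(16r^2)$. Consequently,
\begin{equation}\label{eq:nu}
 |\nu(x')-\nu(x)|\le r^{-2}\qquad
 \text{if }|\Psi(x)|\ge\tfrac14\text{ and }|x'-x|\le4M .
\end{equation}
Let $q$ range over the grid $z+M\Z^2\subset\T_N$, and let $(\vartheta_q)_q$ be
the partition of unity by tensor-product hat functions supported in
$q+[-M,M]^2$. For each $q$, select a basis $\Bcal_q\subset K_r$ that realizes
$\beta(\nu(q))$. We define
\[
 b^q_k=\big(a_k-\chi_{\Bcal_q}(k)\big)\sgn(k\cdot\nu(q)),\qquad
 \phi_k=\zeta\sum_q\vartheta_qb^q_k,\qquad
 m_k=\sum_q\vartheta_q\chi_{\Bcal_q}(k).
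\]
For fixed $O$, the functions $\phi_k$ and $m_k$ depend only on $x-z$, and
\begin{equation}\label{eq:margin}
 |\phi_k|\le a_k-m_k .
\end{equation}
The divergence and the defect of this certificate are
\[
 H=\sum_k\big(\phi_k(\cdot-k)-\phi_k\big),\qquad
 S=\sum_{k,x}\big(a_k|\nabla_ku^c(x)|-\phi_k(x)\nabla_ku^c(x)\big).
\]
Note that $\sum_k\langle\phi_k,\nabla_ku\rangle=\langle H,u\rangle$ for all
$u$.

\smallskip
\textit{Step 2: The divergence.} If $H(x)\ne0$, then $|\Psi(x)|\ge1/4$. With
$b^*_k=a_k\sgn(k\cdot\nu(x))$, we can write
\[
 H(x)=\sum_k\big(\zeta(x-k)-\zeta(x)\big)b_k^*
 +\sum_{q,k}\big((\zeta\vartheta_q)(x-k)-(\zeta\vartheta_q)(x)\big)
 (b^q_k-b^*_k).
\]
The first sum is at most $CLr^3/N$ in modulus. The second involves only the
boundedly many $q$ with $|q-x|\le4M$. By \eqref{eq:nu}, $b^q_k\ne b^*_k$ forces
$k$ to lie in $\Bcal_q$ or to be counted in $\kappa(\nu(x))$. Since
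$\zeta\vartheta_q$ is $C/M$-Lipschitz and $|k||b^q_k-b^*_k|\le2r$, it follows
that
\[
 |H(x)|\le CLr^3\big(1+\kappa(\nu(x))\big)/N .
\]
Given the point $O^{-1}(x-z)/N\in\{\psi\ne0\}$, the vector $\nu(x)$ is uniform
on the circle. Lemma~\ref{lem:farey} yields
\begin{equation}\label{eq:H}
 \E\|H\|^2\le CL^2r^6\log N .
\end{equation}

\smallskip
\textit{Step 3: The defect.} For sampled as well as averaged images,
$\nabla_ku^c(x)$ is an average of $k\cdot\nabla F(x+y)$ with respect to a fixed
probability measure on $\{|y|\le r+1\}$. Consider $x'=x+y$ with
$\nabla F(x')\ne0$, and set
\[
 n=\frac{\nabla F(x')}{|\nabla F(x')|},\qquad
 \gamma=1-\Psi(x')\cdot n,\qquad \omega=\sqrt{2\gamma}+r^{-2}.
\]
We claim that $a_k|k\cdot n|-\phi_k(x)\,k\cdot n\le d_k(x')$, where
\[
 d_k(x')=\begin{cases}
 2r&\text{if }\gamma\ge1/8,\\
 2r\omega\,\chi_{\{|k\cdot n|\le\omega|k|\}}
 +\sum_{|q-x'|\le4M}\chi_{\Bcal_q}(k)|k\cdot n|&\text{if }\gamma<1/8 .
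 \end{cases}
\]
The first case is clear. In the second, $|\Psi(x')|>7/8$, whence $\zeta(x)=1$.
Moreover, $|\nu(x')-n|^2\le2\gamma$, so that \eqref{eq:nu} gives
$|\nu(q)-n|\le\omega$ for $|q-x'|\le4M$. Thus, $k\cdot n$ and $k\cdot\nu(q)$
have the same sign unless $|k\cdot n|\le\omega|k|$, which proves the claim.

The map $t\mapsto a_k|t|-\phi_k(x)t$ is convex and positively homogeneous.
Jensen's inequality and \eqref{eq:fubini} therefore bound the mean of $S$ with
respect to $z$ by $\int_{\T_N}|\nabla F|\sum_kd_k$. For $\gamma\ge1/8$, we have
$\sum_kd_k\le Cr^3\gamma$. For $\gamma<1/8$, the Lipschitz bound on $\beta$
shows that
\[
 \sum_kd_k\le2r\omega\,\#\{k\in K_r:|k\cdot n|\le\omega|k|\}
 +C\big(\beta(n)+r\omega\big).
\]
Now fix a point of the profile and average over $O$. Then $\gamma$ is fixed and
$n$ is uniform. By Lemma~\ref{lem:farey}, the right-hand side has mean at most
\[
 C\Big(r^3\omega^2+r\omega+\frac{\log N}r\Big)
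 \le C\Big(r^3\gamma+\frac{\log N}r\Big).
\]
Since $\int|\nabla F|=N|Df|(\R^2)$ and $\int\gamma|\nabla F|=N\varepsilon$, we
arrive at
\begin{equation}\label{eq:S}
 \E S\le CN\Big(\frac{|Df|(\R^2)\log N}{r}+\varepsilon r^3\Big).
\end{equation}

\smallskip
\textit{Step 4: The margin absorbs the noise.} We condition on $z$ and $O$. Let
$\ell$ be a power of two in $[M/(16r),M/(8r)]$. For each $q$, with
$\Bcal_q=\{k_1,k_2\}$, tile $\Z^2$ by translates of the box
$\{ik_1+jk_2:0\le i,j<\ell\}$, and keep those boxes $P$ that meet
$Q_q=q+[-M/2,M/2)^2$. They have diameter at most $M/4$, and thus lie in
$q+[-3M/4,3M/4]^2$, where $\vartheta_q\ge1/16$. There are at most $Cr^2$ boxes
per $q$, hence at most $CL^2r^6$ in total, and each pixel lies in at most four
of them. With $g_P=g\chi_{P\cap Q_q}$, we have $g=\sum_Pg_P$.

Identify $P$ with the $\ell\times\ell$ grid, whose edges are now steps by $k_1$
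or $k_2$, and expand $g_P$ in its orthonormal Haar basis. A non-constant Haar
function $\varphi$ sums to zero along all rows or along all columns of its
support. Summation by parts therefore writes $\langle\varphi,u\rangle$ as a
combination of the differences of $u$ along the edges in this support, with
coefficients bounded by $1/2$. Each edge lies in the support of at most
$3\log_2\ell$ such functions. Consequently,
\[
 \langle g_P,u\rangle
 =\langle g_P,\ell^{-1}\chi_P\rangle\langle\ell^{-1}\chi_P,u\rangle
 +\sum_{\text{edges }(x,x+k)\text{ of }P}X_{P,x,k}\nabla_ku(x),
\]
where the $X_{P,x,k}$ are centered Gaussians of variance at most $\log_2\ell$.
There are at most $8N^2$ of them. Outside an event of probability $N^{-4}$,
all are bounded by $C_1\log N$, with $C_1$ absolute. Summing over the boxes, we
then find, for all $u$,
\begin{equation}\label{eq:noise}
 \langle g,u\rangle\le16C_1\log N\sum_{k,x}m_k(x)|\nabla_ku(x)|+Y\|u\|,
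\end{equation}
where $Y^2=4\sum_P\langle g_P,\ell^{-1}\chi_P\rangle^2$ satisfies
$\E Y^2\le CL^2r^6$.

\smallskip
\textit{Step 5: Conclusion.} Take $C_0=16C_1\sigma$. Since
$u^\eta-w\in\partial\Rcal(w)$,
\[
 \|e\|^2\le\sigma\langle g,e\rangle+\Rcal(u^c)-\Rcal(w).
\]
By \eqref{eq:margin}, $\sum_{k,x}m_k|\nabla_ku^c|\le S$, and so
\[
 \frac{\Rcal(w)}\mu\ge\langle H,w\rangle+\sum_{k,x}m_k|\nabla_ke|-S,\qquad
 \frac{\Rcal(u^c)}\mu=\langle H,u^c\rangle+S .
\]
Together with \eqref{eq:noise}, this gives
$\|e\|^2\le2\mu S+(\mu\|H\|+\sigma Y)\|e\|$, hence
\[
 \|e\|^2\le4\mu S+(\mu\|H\|+\sigma Y)^2 .
\]
By \eqref{eq:trivial}, the exceptional event contributes at most $C$ to
$\E\|e\|^2$. It remains to insert \eqref{eq:H} and \eqref{eq:S}.
\end{proof}

\section{Limiting the range of interaction}\label{sec:range}

We now show that the first term in \eqref{eq:gain} cannot be avoided. The
following elementary estimate is also needed in Section~\ref{sec:horizon}.

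\begin{lemma}\label{lem:angle}
Let $x$ be uniform on $\partial B_\varrho(0)$, and let $0<|k|\le\varrho$. For
$t>0$, the probability that $\big||x+k|-|x|\big|\le t$ is at most $Ct/|k|$.
\end{lemma}

\begin{proof}
We may assume that $t\le|k|/12$. If $\phi$ is the angle between $x$ and $k$,
the condition implies $\big|\cos\phi+|k|/(2\varrho)\big|\le3t/(2|k|)$. This
confines $\cos\phi$ to a subinterval of $[-3/4,3/4]$ of length $3t/|k|$.
\end{proof}

\begin{theorem}[Lower bound for finite range]\label{thm:range}
If $\Rcal$ satisfies {\rm(H$3_r$)} with $1\le r\le N/20$, then
$\Ical(\Rcal)\ge c/(Nr)$.
\end{theorem}

\begin{proof}
For a pixel $x$, let $\Gamma_x(\tau,u)$ be the minimizer of
\[
 t\mapsto\tfrac12(t-\tau)^2+\Rcal\big(u+(t-u(x))\chi_{\{x\}}\big).
\]
By (H$3_r$), it depends on $u$ only through the pixels $x'\ne x$ of the window
$U_x=\{x':|x'-x|\le r\}$. It is non-decreasing in $(\tau,u)$, by the argument
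of Remark~\ref{rem:hyp}\,a), and
$\Gamma_x(\tau+b,u+b)=\Gamma_x(\tau,u)+b$ for constants $b$. Since
$w(x)=\Gamma_x(u^\eta(x),w)$, these properties imply
$|w(x)-\Gamma_x(u^\eta(x),u^c)|\le\max_{U_x}|e|$. Therefore,
\begin{equation}\label{eq:site}
 |\Gamma_x(u^\eta(x),u^c)-u^c(x)|\le2\max_{U_x}|e| .
\end{equation}

Let $t=c_0/r$. We call $x$ \emph{isolated} if $N/7\le|x-z|\le N/5$ and
\[
 \big||x+k-z|-|x-z|\big|>2t\qquad\text{for all }k\in K_{2r}.
\]
As $\sum_{k\in K_{2r}}t/|k|\le Cc_0$, Lemma~\ref{lem:angle} and
\eqref{eq:fubini} show that the expected number of isolated pixels is at least
$cN^2$, provided $c_0$ is a small absolute constant. We call an isolated pixel
\emph{ambiguous} if $\big||x-z|-s\big|<t$. Two ambiguous pixels are more than
$2r$ apart, so their windows are disjoint.

Given $z$, an isolated pixel $x$ is ambiguous with probability $16t/N$.
Conditionally on this event, $u^c$ is deterministic on $U_x\setminus\{x\}$,
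while $u^c(x)$ equals $0$ or $1$ with probability $1/2$ each. Thus,
$\Gamma_x(u^\eta(x),u^c)$ estimates a fair coin from a single observation with
Gaussian noise, and its conditional mean squared error is at least
$c(\sigma)>0$. Squaring \eqref{eq:site} and summing over the ambiguous pixels,
we obtain $4\rho\ge cN^2\cdot t/N$, as claimed.
\end{proof}

The next result includes the isotropic model. It also shows, together with
Example~\ref{ex:gain}\,a), that the advantage of nonlocality persists for
averaged images.

\begin{proposition}[The classical models]\label{prop:rof}
Let $\Rcal=\alpha TV_i$ with $\alpha\ge0$ and $i\in\{1,2\}$, and let $f$ be the
characteristic function of $B_{s/N}(0)$ with $s\in[N/8,N/4]$. Then
$\Ical_f(\Rcal)\ge c/N$ for both sampled and averaged images.
\end{proposition}

\begin{proof}
Consider the pixels $x$ for which the direction of $x-z$ is within $1/100$ of
$(-1,1)/\sqrt2$, and for which $|x-z|-s$ lies in $(0.1,0.2)$ in the sampled
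case, or in $(0.8,0.9)$ in the averaged case. Their expected number is at least
$cN$. At such a pixel, $u^c$ vanishes at $x$, $x+\be_2$, $x-\be_1$, and
$x-\be_1+\be_2$, while
\[
 p=u^c(x+\be_1)\ge\tfrac1{10},\qquad q=u^c(x-\be_2)\ge\tfrac1{10},\qquad
 m=u^c(x+\be_1-\be_2)\in[0,1].
\]
We claim that there are absolute constants $0<\tau<t_0<1$ with the following
property: if $|e|\le\tau$ on the $3\times3$ block around $x$, then raising
$w(x)$ to $t_0$ does not increase $TV_i(w)$.

For $i=1$, this holds for $t_0\le1/20$, because two of the four neighbors stay
above $t_0$. For $i=2$, the terms of $TV_2(u^c+t\chi_{\{x\}})$ that depend on
$t$ add up to
\[
 \sqrt{(p-t)^2+t^2}+|t|+\sqrt{(q-t)^2+(m-q)^2}.
\]
The right derivative at $t=0$ is $-q/\sqrt{q^2+(m-q)^2}\le-1/15$, and the
second derivative is uniformly bounded for small $t>0$. So the value at a small
$t_0$ is lower than that at $0$ by an absolute constant. This decrease survives
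perturbations of size $\tau$ if $\tau$ is small enough, which proves the claim.

If $u^\eta(x)\ge1$, the same modification strictly lowers the fidelity term,
contradicting the minimality of $w$. Hence, with probability at least
$c(\sigma)$, we have $|e|>\tau$ somewhere in the block. As the blocks overlap
at most nine times, $\E\|e\|^2\ge cN$.
\end{proof}

\section{Optimizing over all regularizers with a comparison principle}
\label{sec:barrier}

\begin{theorem}[Barrier for order-preserving denoisers]\label{thm:barrier}
If $\Rcal$ satisfies {\rm(H1)} and {\rm(H2)}, then
$\Ical(\Rcal)\ge cN^{-8/7}$.
\end{theorem}

We access the unknown regularizer through its Moreau envelope, averaged over
the noise. Define
\[
 \Mcal(v)=\min_u\ \tfrac12\|u-v\|^2+\Rcal(u),\qquad
 \Phi(v)=\E\Mcal(v+\sigma g),\qquad
 \rho(v)=\E\|T(v+\sigma g)-v\|^2 .
\]
The function $\Mcal$ is convex and $C^1$, with $\nabla\Mcal(v)=v-T(v)$. Hence,
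$\Phi$ is convex and $\|\nabla\Phi(v)\|^2\le\rho(v)$. For binary images
$\theta,\theta'$, it follows that
\begin{equation}\label{eq:osc}
 |\Phi(\theta)-\Phi(\theta')|
 \le N\big(\sqrt{\rho(\theta)}+\sqrt{\rho(\theta')}\big).
\end{equation}
By (H2), each partial derivative of $\Mcal$ is non-increasing in all other
variables. Therefore, $\Mcal$ and $\Phi$ are submodular. For sets, we
abbreviate $\Phi(A)=\Phi(\chi_A|_{\Omega_N})$. Lov\'asz's theorem \cite{Lov}
states that the extension $v\mapsto\int_0^1\Phi(\{v>t\})\dd t$ of a submodular
set function is convex on $[0,1]^{\Omega_N}$. By Jensen's inequality,
\begin{equation}\label{eq:lovasz}
 \int_0^1\Phi(\{v>t\})\dd t\le\E\Phi(\mathsf A)\qquad
 \text{whenever $v=\E\chi_{\mathsf A}$ for a random set $\mathsf A$.}
\end{equation}

The next lemma says that an accurate denoiser has to penalize perturbations
that look like noise.

\begin{lemma}\label{lem:stat}
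Let $\theta,\xi_0\in\R^{\Omega_N}$ and
$\xi=\xi_0+\frac12\sum_j\varsigma_j\chi_{A_j}$, with disjoint sets
$A_j\subset\Omega_N$ and independent uniform signs $\varsigma_j$. For every
$n_0\ge1$, there is $\gamma=\gamma(n_0,\sigma)>0$ such that
\[
 \E\Phi(\theta+\xi)-\Phi(\theta)\ge
 \gamma\,\#\{j:1\le\#A_j\le n_0\}-\big(\rho(\theta)\,\E\|\xi\|^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The function $G(y)=\frac12\|y\|^2-\Mcal(\theta+y)$ has the $1$-Lipschitz
gradient $T(\theta+y)-\theta$, and $\E\|\nabla G(\sigma g)\|^2=\rho(\theta)$.
Take $g$ independent of $\xi$. Let $(Y,Y')$ be any coupling of the laws of
$\xi+\sigma g$ and $\sigma g$, and put $D^2=\E\|Y-Y'\|^2$. Then
\[
 \E\Phi(\theta+\xi)-\Phi(\theta)
 =\tfrac12\E\|\xi\|^2-\E\big[G(Y)-G(Y')\big]
 \ge\tfrac12\big(\E\|\xi\|^2-D^2\big)-D\sqrt{\rho(\theta)} .
\]
For $n\ge1$, let $D_n$ be the quadratic Wasserstein distance between the laws
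of $\sigma g_1+\frac{\sqrt n}2\varsigma_1$ and $\sigma g_1$, where $g_1$ is a
standard Gaussian independent of $\varsigma_1$. The obvious coupling costs
$n/4$ and is not monotone, whereas optimal couplings on the line are. Hence,
$D_n^2<n/4$.

We now couple optimally, and independently, in the orthogonal directions
$\chi_{A_j}$, couple identically in their orthogonal complement, and shift by
$\xi_0$. This gives $D^2=\|\xi_0\|^2+\sum_jD_{\#A_j}^2$, with $D_0=0$, while
$\E\|\xi\|^2=\|\xi_0\|^2+\sum_j\#A_j/4$. The statement follows with
$\gamma=\frac12\min_{1\le n\le n_0}(n/4-D_n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Set $h=N^{-1/7}$ and $a=Nh^2$. Throughout, the position $x$ is measured
relative to $z$.

\smallskip
\textit{Step 1: A corrugated average of discs.} Fix a smooth probability
density $\omega$ with compact support in $(1/8,1/4)$ and $\omega\ge1$ on
$[1/7,1/5]$. Let $V(s)=\int_{s/N}^\infty\omega$. With $c_1=a\be_1$ and
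$\{c_1,\dots,c_4\}=\{\pm a\be_1,\pm a\be_2\}$, we define
\[
 v_0(x)=\frac14\sum_{i=1}^4V(|x-c_i|),\qquad
 v^*(x)=V^*(|x|)=\frac1{2\pi}\int_{\mathbb S^1}V(|x-a\nu|)\dd\nu .
\]
For large $N$, the function $V^*$ is non-increasing from $1$ to $0$, and its
derivative is supported in $[N/8,N/4]$. The derivatives of $V(|\cdot|)$ of
order $j$ are $O(N^{-j})$, and the two averages have the same moments up to
order three. Taylor's formula and $h^8=h/N$ yield
\begin{equation}\label{eq:taylor}
 |v_0-v^*|\le Ch/N,\qquad |(V^*)'-V'|\le Ch^4/N .
\end{equation}
Fill $[N/7,N/5]$, up to a remainder shorter than $h$, with consecutive
intervals of length $h$. Let $W_j\ge0$ be the tent function on the $j$th
interval with slopes $\pm1/(4N)$. With independent uniform signs $\varsigma_j$,
put
\[
 W=\sum_j\varsigma_jW_j,\qquad v(x)=v_0(x)+W(|x-c_1|).
\]
We will estimate from both sides the quantity
\[
 \Delta=\E\int_0^1\big[\Phi(\{v>t\})-\Phi(\{v^*>t\})\big]\dd t,
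\]
where the expectation refers to $z$ and the signs.

\smallskip
\textit{Step 2: The corrugation is cheap.} As $|W'|\le-V'/4$, the function $v$
is the mean of the characteristic function of a random disc. Its center is one
of the four points $z+c_i$, and the radius has density $-V'/4-W'$ for $i=1$ and
$-V'/4$ otherwise. Let $\bar\Phi(s)=\E\Phi(B_s(z))$, which is unchanged if $z$
is shifted by $c_i$. By \eqref{eq:lovasz} and $\E W'=0$,
\[
 \E\int_0^1\Phi(\{v>t\})\dd t\le-\int\bar\Phi\,V'\dd s .
\]
For $t$ uniform in $(0,1)$, the set $\{v^*>t\}$ is a disc centered at $z$ whose
radius has density $-(V^*)'$. It follows that
$\Delta\le\int\bar\Phi\,((V^*)'-V')\dd s$. Since $(V^*)'-V'$ has integral zero,
we may subtract from $\bar\Phi$ its mean over $[N/8,N/4]$. Then \eqref{eq:osc},
\eqref{eq:taylor}, and Jensen's inequality give
\begin{equation}\label{eq:cheap}
 \Delta\le Ch^4N\sqrt\rho=CN^{3/7}\sqrt\rho .
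\end{equation}

\smallskip
\textit{Step 3: The corrugation consists of many small blocks.} For fixed $z$
and $t$, consider the disjoint sets
\[
 A_j=\big\{x\in\Omega_N:\ v_0(x)-W_j(|x-c_1|)\le t<v_0(x)+W_j(|x-c_1|)\big\}.
\]
On $A_j$, we have $\chi_{\{v>t\}}=(1+\varsigma_j)/2$. Outside these sets,
$\chi_{\{v>t\}}$ does not depend on the signs. Thus,
$\xi=\chi_{\{v>t\}}-\chi_{\{v^*>t\}}$ has the form required in
Lemma~\ref{lem:stat}.

Suppose that $x\in A_j$ satisfies $N/6\le|x|\le0.19N$, and that $\nu=x/|x|$ has
polar angle in $[\pi/4,3\pi/4]$. For any $x'\in A_j$, \eqref{eq:taylor} shows
that $|V^*(|x'|)-V^*(|x|)|\le Ch/N$. Since $(V^*)'\le-1/(2N)$ on $[N/7,N/5]$,
we get
\[
 \big||x'|-|x|\big|\le Ch,\qquad\text{and also}\qquad
 \big||x'-c_1|-|x-c_1|\big|\le h .
\]
From $|x-c_1|^2=|x|^2-2ax_1+a^2$, we infer $|x_1'-x_1|\le CNh/a=C/h$. As
$x_2\ge cN$, it follows that $\big||x_2'|-x_2\big|\le C/h$. So $A_j$ lies
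within distance $C/h$ of $x$ and of its mirror image in the horizontal axis.

If $x',x''\in A_j$ are both near $x$, then $k=x'-x''\in\Z^2$ satisfies
$|k|\le C/h$ and $|k\cdot(x'+x'')|\le CNh$. Because $h^{-2}\le Nh$, this
implies $|k\cdot\nu|\le Ch$. The part near the mirror image is handled by the
reflection symmetry of $\Z^2$. Altogether,
\[
 \#A_j\le2\kappa^*(\nu),\qquad
 \kappa^*(\nu)=\#\{k\in\Z^2:|k|\le C/h,\ |k\cdot\nu|\le Ch\}.
\]
The mean of $\kappa^*$ over the circle is at most
$1+C\sum_{0<|k|\le C/h}h/|k|\le C$. Hence, there is an absolute $n_0$ such that
$2\kappa^*(\nu)\le n_0$ for at least half of the angles in $[\pi/4,3\pi/4]$.

Let $U$ be the set of points with such an angle and with $N/6\le|x|\le0.19N$. A
pixel $x\in U$ belongs to a block with at most $n_0$ elements for all $t$ in an
interval of length $2\sum_jW_j(|x-c_1|)$. Along each ray of $U$, the distance
$|x-c_1|$ grows at a rate between $1/2$ and $1$, so this length has mean at
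least $ch/N$. With \eqref{eq:fubini}, we conclude that
\begin{equation}\label{eq:blocks}
 \E\int_0^1\#\{j:1\le\#A_j\le n_0\}\dd t
 \ge\frac2{n_0}\int_U\sum_jW_j(|x-c_1|)\dd x\ge cNh .
\end{equation}

\smallskip
\textit{Step 4: Conclusion.} By \eqref{eq:taylor}, $|W|\le h/N$, and
$|(V^*)'|\le C/N$,
\[
 \int_0^1\|\xi\|^2\dd t=\|v-v^*\|_1\le CNh,\qquad
 \E\int_0^1\rho(\chi_{\{v^*>t\}})\dd t\le C\rho .
\]
We apply Lemma~\ref{lem:stat} with $\theta=\chi_{\{v^*>t\}}$, and integrate
over $z$ and $t$. The Cauchy--Schwarz inequality and \eqref{eq:blocks} lead to
\[
 \Delta\ge cNh-C\sqrt{\rho Nh}=cN^{6/7}-CN^{3/7}\sqrt\rho .
\]
Comparison with \eqref{eq:cheap} gives $\rho\ge cN^{6/7}$.
\end{proof}

\begin{remark}
a) The barrier is not caused by a lack of information. There are only
polynomially many sampled discs, so least squares over this finite set has
error $O(N^{-2}\log N)$. The obstruction is the combination of (H1) and (H2).

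b) Theorems~\ref{thm:gain}, \ref{thm:range}, and \ref{thm:barrier} determine
the best error at each range. For sampled discs, the infimum of $\Ical$ under
(H$3_r$) is of order $(Nr)^{-1}+N^{-8/7}$, up to a factor $\log^3N$.
\end{remark}

\section{Locating the optimal horizon}\label{sec:horizon}

A large horizon is harmful for the following reason. The weight must be small
to preserve the contrast, and it is then too small to hold the pixels next to
the edge in place.

\begin{proposition}[Lower bound for large horizons]\label{prop:large}
There is $c_0>0$ such that, if $\Rcal=\Rcal_{\alpha,r}$ and $\rho\le c_0N^2$,
then
\begin{equation}\label{eq:alpha}
 \frac{cN}{\rho\log N}\le\alpha\le\frac{C\sqrt\rho}{r^2}.
\end{equation}
In particular, $\Ical(\Rcal_{\alpha,r})\ge c\,(r/N)^{4/3}\log^{-2/3}N$ for all
$(\alpha,r)$.
\end{proposition}

\begin{proof}
\textit{Step 1: The upper bound on $\alpha$.} Since $\Rcal$ is positively
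$1$-homogeneous,
\[
 \Rcal(w)=\langle u^\eta-w,w\rangle=\langle\sigma g-e,u^c+e\rangle .
\]
Therefore, $\E\Rcal(w)\le(1+\sigma)N\sqrt\rho$. Let
$\hat u=\sum_xu(x)\exp(2\pi ix_1/N)$. The discs have radius at most $N/4$, so
\[
 |\widehat{u^c}|\ge\sum_xu^c(x)\cos\big(2\pi(x_1-z_1)/N\big)\ge cN^2 .
\]
Thus, $\E|\hat w|\ge cN^2-N\sqrt\rho\ge cN^2$ if $c_0$ is small. For $|k|<N/2$,
we have
\[
 \|\nabla_kw\|_1\ge|\exp(2\pi ik_1/N)-1|\,|\hat w|\ge4|k_1||\hat w|/N .
\]
It follows that $\E\Rcal(w)\ge c\alpha r^2N$, which gives the upper bound in
\eqref{eq:alpha}.

\smallskip
\textit{Step 2: Weakly anchored pixels.} For $0<d\le N/100$, let $S$ be the set
of pixels with $s-d\le|x-z|<s$ for which $x-z$ has polar angle in $[0,1/2]$.
Then $\E\#S$ is comparable to $Nd$, and the diameter of $S$ is at most $s-d$.
For $x\in S$, define
\[
 A(x)=\sum_{0<|k|<N/2}\frac{\chi_S(x+k)+u^c(x+k)\,u^c(x-k)}{|k|}.
\]
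If $x+k\in S$, then $\big||x+k-z|-|x-z|\big|\le d$. If both $x\pm k$ lie in the
disc, then $|k\cdot(x-z)|\le\frac32d|x-z|$; note that no other periodic copy of
the disc is within reach. By Lemma~\ref{lem:angle}, both conditions restrict
the direction of $x-z$ to a set of measure at most $Cd/|k|$. Hence,
\eqref{eq:fubini} gives $\E\sum_{x\in S}A(x)\le CNd^2\log N$. For a large
absolute constant $C_2$, set
\[
 S_1=\{x\in S:A(x)\le C_2d\log N\},\qquad
 S_2=\{x\in S_1:u^\eta(x)\le-\tfrac12\}.
\]
Markov's inequality and the independence of $g$ yield $\E\#S_2\ge c_2Nd$ with
$c_2=c_2(\sigma)>0$.

\smallskip
\textit{Step 3: The lower bound on $\alpha$.} The set $\Ecal=\{|e|\ge1/2\}$
satisfies $\E\#\Ecal\le4\rho$. To each $x'\in\Ecal$, assign a nearest point
$\pi(x')$ of $S_1$, and let $S_3=S_2\setminus\pi(\Ecal)$; if $S_1$ is empty, so
is $S_3$. Then $S_3$ is disjoint from $\Ecal$, and $\#S_3\ge\#S_2-\#\Ecal$.

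Let $x\in S_3$, so that $w(x)>1/2$ and $w(x)-u^\eta(x)\ge1$. Lowering $w(x)$
cannot decrease the reconstruction functional. This means that
\[
 1\le2\alpha\sum_{k\in K_r}\frac{\tau_k}{|k|},\qquad
 \tau_k=\begin{cases}1&\text{if }w(x+k)\ge w(x),\\-1&\text{otherwise.}
 \end{cases}
\]
Now $\tau_k+\tau_{-k}\le0$ unless both values $w(x\pm k)$ exceed $1/2$. In that
case, either both pixels $x\pm k$ lie in the disc, or one of them lies in
$\Ecal$. Therefore,
\begin{equation}\label{eq:force}
 1\le2\alpha\Big(A(x)+2\sum_{x'\in\Ecal}|x-x'|^{-1}\Big)
 \qquad\text{for }x\in S_3 .
\end{equation}
For $x'\in\Ecal$ and $x\in S_3$, we have $0<|x-\pi(x')|\le2|x-x'|$, and thus
\[
 \sum_{x\in S_3}|x-x'|^{-1}\le2A(\pi(x'))\le2C_2d\log N .
\]
Summing \eqref{eq:force} over $S_3$ and taking expectations results in
\[
 c_2Nd-4\rho\le C\alpha d\log N\,(Nd+\rho).
\]
The choice $d=8\rho/(c_2N)$ is admissible, since $\rho>0$ by
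Theorem~\ref{thm:barrier} and $c_0$ is small. It gives the lower bound in
\eqref{eq:alpha}.

Eliminating $\alpha$ from \eqref{eq:alpha} proves the last assertion when
$\rho\le c_0N^2$. In the remaining case, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part $(ii)$ is Theorem~\ref{thm:barrier}. Part $(iii)$ follows from
Theorem~\ref{thm:range} and Proposition~\ref{prop:rof}; for $r>N/20$, it is
implied by $(ii)$.

By Example~\ref{ex:gain}\,a), the set of pairs $(\alpha,r)$ with
$\rho\le CN^{6/7}\log^3N$ is non-empty. For any such pair, \eqref{eq:alpha}
gives $r\le CN^{1/7}\log^{11/4}N$, and $(iii)$ gives
$r\ge cN^{1/7}\log^{-3}N$. Using \eqref{eq:alpha} once more, we find
\[
 cN^{1/7}\log^{-4}N\le\alpha\le CN^{1/7}\log^{15/2}N .
\]
Finally, $\alpha\mapsto\Ical(\Rcal_{\alpha,r})$ is continuous, by
\eqref{eq:trivial} and dominated convergence. Hence, the minimum is attained,
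and $(i)$ and $(iv)$ follow.
\end{proof}

We close with some comments on the meaning and the limits of these results.

\begin{remark}
a) On the unit square, the learned horizon is
$\bar\delta=\bar r/N=N^{-6/7+o(1)}$. At every large resolution, the optimum
thus lies in the interior of the parameter range, which is structure
preservation in the sense of \cite{DFKS}. Nevertheless, $\bar\delta\to0$ as
$N\to\infty$. The benefit of nonlocality therefore sits at a scale that is lost
if one passes to the continuum first.

b) The random placement in Theorem~\ref{thm:gain} cannot simply be dropped for
sampled images. A boundary with bounded curvature may oscillate around a row of
pixels and assign arbitrary binary values to $cN$ of them. In the worst case
over such shapes, no method beats $N^{-1}$.

c) We have not determined the powers of the logarithm, nor whether the exponent
$16/15$ in Example~\ref{ex:gain}\,b) is optimal. The barrier and the location
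of the horizon are proved for sampled discs only. Theorem~\ref{thm:barrier}
says nothing about regularizers that violate (H1) or (H2), such as the
non-convex ones of Brezis \& Nguyen \cite{BN} or those of higher order, nor
about kernels computed from the noisy image. It does show that a fixed
regularizer must give up one of these two properties in order to pass the
exponent $8/7$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} H.~Antil and S.~Bartels. Spectral approximation of fractional PDEs
in image processing and phase field modeling. {\em Comput. Methods Appl.
Math.}, 17(4):661--678, 2017.

\bibitem{ASW} E.~Arias-Castro, J.~Salmon, and R.~Willett. Oracle inequalities
and minimax rates for nonlocal means and related adaptive kernel-based methods.
{\em SIAM J. Imaging Sci.}, 5(3):944--992, 2012.

\bibitem{AK} G.~Aubert and P.~Kornprobst. Can the nonlocal characterization of
Sobolev spaces by Bourgain et al. be useful for solving variational problems?
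{\em SIAM J. Numer. Anal.}, 47(2):844--860, 2009.

\bibitem{BCM} J.-D. Benamou, F.~Collino, and J.-M. Mirebeau. Monotone and
consistent discretization of the Monge--Amp\`ere operator. {\em Math. Comp.},
85:2743--2775, 2016.

\bibitem{BK} Y.~Boykov and V.~Kolmogorov. Computing geodesics and minimal
surfaces via graph cuts. In {\em Proc. IEEE Int. Conf. Computer Vision}, pages
26--33, 2003.

\bibitem{BN} H.~Brezis and H.-M. Nguyen. Non-local functionals related to the
total variation and connections with image processing. {\em Ann. PDE},
4(1):Art.~9, 2018.

\bibitem{CDPP} A.~Chambolle, V.~Duval, G.~Peyr\'e, and C.~Poon. Geometric
properties of solutions to the total variation denoising problem. {\em Inverse
Problems}, 33(1):015002, 2017.

\bibitem{CGL} A.~Chambolle, A.~Giacomini, and L.~Lussardi. Continuous limits of
discrete perimeters. {\em M2AN Math. Model. Numer. Anal.}, 44(2):207--230,
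2010.

\bibitem{CG} S.~Chatterjee and S.~Goswami. New risk bounds for 2D total
variation denoising. {\em IEEE Trans. Inform. Theory}, 67(6):4060--4091, 2021.

\bibitem{DHL} A.~S. Dalalyan, M.~Hebiri, and J.~Lederer. On the prediction
performance of the Lasso. {\em Bernoulli}, 23(1):552--581, 2017.

\bibitem{DFKS} E.~Davoli, R.~Ferreira, C.~Kreisbeck, and H.~Sch\"onberger.
Structural changes in nonlocal denoising models arising through bi-level
parameter learning. {\em Appl. Math. Optim.}, 88(1):Art.~9, 2023.

\bibitem{DSV} J.~C. De~los Reyes, C.-B. Sch\"onlieb, and T.~Valkonen. The
structure of optimal parameters for image restoration problems. {\em J. Math.
Anal. Appl.}, 434(1):464--500, 2016.

\bibitem{DDM} M.~D'Elia, J.~C. De~los Reyes, and A.~Miniguano-Trujillo. Bilevel
parameter learning for nonlocal image denoising models. {\em J. Math. Imaging
Vision}, 63(6):753--775, 2021.

\bibitem{Don} D.~L. Donoho. Wedgelets: nearly minimax estimation of edges.
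{\em Ann. Statist.}, 27(3):859--897, 1999.

\bibitem{FM} J.~Fehrenbach and J.-M. Mirebeau. Sparse non-negative stencils for
anisotropic diffusion. {\em J. Math. Imaging Vision}, 49(1):123--147, 2014.

\bibitem{GO} G.~Gilboa and S.~Osher. Nonlocal operators with applications to
image processing. {\em Multiscale Model. Simul.}, 7(3):1005--1028, 2008.

\bibitem{God} S.~K. Godunov. A difference method for numerical calculation of
discontinuous solutions of the equations of hydrodynamics. {\em Mat. Sb.},
47(89):271--306, 1959.

\bibitem{HK} G.~Holler and K.~Kunisch. Learning nonlocal regularization
operators. {\em Math. Control Relat. Fields}, 12(1):81--114, 2022.

\bibitem{HR} J.-C. H\"utter and P.~Rigollet. Optimal rates for total variation
denoising. In {\em Proc. 29th Conference on Learning Theory}, pages
1115--1146, 2016.

\bibitem{KT} A.~P. Korostelev and A.~B. Tsybakov. {\em Minimax theory of image
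reconstruction}. Springer, New York, 1993.

\bibitem{Lov} L.~Lov\'asz. Submodular functions and convexity. In {\em
Mathematical programming: the state of the art}, pages 235--257. Springer,
Berlin, 1983.

\bibitem{MNB1} A.~Maleki, M.~Narayan, and R.~G. Baraniuk. Suboptimality of
nonlocal means for images with sharp edges. {\em Appl. Comput. Harmon. Anal.},
33(3):370--387, 2012.

\bibitem{MNB2} A.~Maleki, M.~Narayan, and R.~G. Baraniuk. Anisotropic nonlocal
means denoising. {\em Appl. Comput. Harmon. Anal.}, 35(3):452--482, 2013.

\bibitem{MW} T.~S. Motzkin and W.~Wasow. On the approximation of linear
elliptic differential equations by difference equations with positive
coefficients. {\em J. Math. Physics}, 31:253--259, 1953.

\bibitem{ROF} L.~I. Rudin, S.~Osher, and E.~Fatemi. Nonlinear total variation
based noise removal algorithms. {\em Phys. D}, 60:259--268, 1992.

\bibitem{SWT} V.~Sadhanala, Y.-X. Wang, and R.~J. Tibshirani. Total variation
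classes beyond 1d: minimax rates, and the limitations of linear smoothers. In
{\em Advances in Neural Information Processing Systems 29}, 2016.

\bibitem{Zh} T.~Zhang. Elementwise error, risk, and level-set geometry for
two-dimensional total variation denoising. {\em Preprint, arXiv:2611.40270},
2026.

\end{thebibliography}

\end{document}
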